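\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lb}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbf E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Hermite versus Minkowski beyond dimension 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, successive minima, bases, codes}

\begin{abstract}
Divide the least product of the norms of the vectors in a basis of a
Euclidean lattice by the product of its successive minima, and let $q_n$
be the supremum of this ratio in dimension~$n$. Martinet proved that
$q_n=n/4$ for $4\le n\le8$ and conjectured the next four values.
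We prove that $q_9=9/4$ and $q_{10}=21/8$, find the extremal lattices, and
obtain the conjectured bounds in dimensions $11$ and $12$ for well-rounded
lattices. We also show that the exact order of magnitude of $q_n^{1/n}$
is $n/4^{\log^*n}$, where $\log^*$ is the iterated logarithm.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lb$ be a lattice in a Euclidean space of dimension $n$.
The \emph{norm} of a vector is $N(x)=x\cdot x$, and $m_1\le\dots\le m_n$
are the successive minima of $\Lb$, measured by $N$. Hermite bounded the
least value $H_b(\Lb)$ of $N(b_1)\cdots N(b_n)/\det\Lb$ on bases, and
Minkowski bounded its least value $M(\Lb)$ on independent systems.
Following Martinet \cite{M2}, we study
$$Q_b(\Lb)=\frac{H_b(\Lb)}{M(\Lb)}
=\min_{\text{bases}}\frac{N(b_1)\cdots N(b_n)}{m_1\cdots m_n},
\qquad q_n=\sup_{\dim\Lb=n}Q_b(\Lb).$$

General bounds come from reduction theory. Van der Waerden \cite{vdW}
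showed that a Minkowski-reduced basis has
$N(b_i)\le\max(1,(5/4)^{i-4})\,m_i$, and Regavim \cite{R} improved this by
a constant factor. Lagarias, Lenstra and Schnorr \cite{LLS} proved that
$N(b_i)\le\frac{i+3}4m_i$ for a Korkine--Zolotareff basis, whence
$q_n^{1/n}\le(1+o(1))\,n/4\ee$. We have $q_n=1$ for $n\le4$, and the main
result of \cite{M2} gives the next values.

\begin{theorem}[Martinet]
For $4\le n\le8$ we have $q_n=n/4$, and the extremal lattices are the
centred cubic ones.
\end{theorem}

Lower bounds come from binary codes. The \emph{lift} of a code $C$ of
length $n$ is $\Lb_C=\{x/2: x\in\Z^n,\ x\bmod2\in C\}$. The centred cubic
lattices are those similar to the lift of a repetition code. If $C$ has
minimum weight at least $4$, all successive minima of $\Lb_C$ equal $1$.
A basis of $\Lb_C$ contains lifts of a basis of $C$, so that
\begin{equation}\label{eqlift}
Q_b(\Lb_C)\ge\min\Big\{\prod_i\frac{\wt(w_i)}4:\ (w_i)
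\text{ a basis of }C\Big\}.
\end{equation}
Let $C_9$ and $C_{10}$ be the two-dimensional codes of lengths $9$ and
$10$ whose non-zero weights are $6,6,6$ and $6,7,7$. These two codes,
and codes with parameters $[11,3,6]$ and $[12,4,6]$, give the lower bounds
$\frac94,\frac{21}8,\frac{27}8,\frac{81}{16}$ for $q_9,\dots,q_{12}$.
Martinet conjectured that all four are exact
\cite[Conjecture~1.4 and \S6.4]{M2}. In dimension $9$ he left eighteen
codes untreated. We settle dimensions $9$ and $10$.

\begin{theorem}\label{th910}
\begin{enumerate}
\item If $n=9$, then $Q_b(\Lb)\le\frac94$. Equality holds exactly when
$\Lb$ is centred cubic or similar to the lift of $C_9$.
\item If $n=10$, then $Q_b(\Lb)\le\frac{21}8$. Equality holds exactly when
$\Lb$ is similar to the lift of $C_{10}$.
\end{enumerate}
\end{theorem}

Recall that $\Lb$ is \emph{well rounded} if $m_1=m_n$.

\begin{theorem}\label{th1112}
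The maximum of $Q_b$ on well-rounded lattices is $\frac{27}8$ in
dimension $11$ and $\frac{81}{16}$ in dimension $12$.
\end{theorem}

We have not been able to remove this hypothesis in dimensions $11$ and
$12$; see Remark~\ref{remwr}. Our last theorem concerns all lattices in
all dimensions. Let $\log^*n$ be the number of times the natural logarithm
must be applied to $n$ to obtain a number $\le1$.

\begin{theorem}\label{thlarge}
For every $n\ge1$,
$$\ee^{-23}\,\frac n{4^{\log^*n}}\ \le\ q_n^{1/n}\ \le\
64\,\ee\,\frac n{4^{\log^*n}}.$$
\end{theorem}

Thus the bound which follows from \cite{LLS} can be improved by a
superexponential factor, and the new bound is optimal up to an exponential
factor. (In \cite[Theorem~1.2]{M2} van der Waerden's factor $(5/4)^{n-4}$
is stated as a bound for $Q_b$. It should be read as a bound for the last
basis vector only: the lift of a $[14,4,7]$-code has
$Q_b\ge(7/4)^4>(5/4)^{10}$.)

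\medskip

As in \cite{M2}, we work in low dimensions with the quotient of $\Lb$ by a
sublattice generated by successive minima, and our basic tool is an
identity of Watson \cite{Wa}. We apply it to arbitrary points of the
space, and so bound the covering radii of a chain of sections of $\Lb$.
This replaces most of the classification of codes. In particular the
computer classification in dimension $9$ is not needed.
For Theorem~\ref{thlarge} we repeatedly divide the vectors which cannot be
added to a primitive system, in a suitable order. The matching examples
come from Construction~D of Barnes and Sloane \cite{BS}.

Sections~\ref{secback} and~\ref{secblocks} contain the general estimates.
Theorems~\ref{th910}, \ref{th1112} and~\ref{thlarge} are proved in
Sections~\ref{sec910}, \ref{sec1112} and~\ref{seclarge}. The last section
can be read independently of the others.

\section{Background and averaging lemmas}\label{secback}

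\subsection{Watson's identity}
We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and
$x_+=\max(x,0)$. The case $\alpha_i=x_i$ of the following lemma is
Watson's identity, read as an average.

\begin{lemma}\label{lemwatson}
Let $0\le\alpha_i\le x_i\le\frac12$ for $1\le i\le c$, and assume that
$\sum_i\alpha_i/(1-x_i+\alpha_i)\le2$. There are random variables
$X_i\in\{x_i,x_i-1\}$ with $\Ex X_i=\alpha_i/2$ such that, for all vectors
$f_1,\dots,f_c$,
$$\Ex\,N\Big(\sum_iX_if_i\Big)=
\sum_i\Big(\frac{x_i}2+(x_i-\alpha_i)\big(\tfrac12-x_i\big)\Big)N(f_i).$$
\end{lemma}

\begin{proof}
Select at most one index, $i$ being selected with probability
$\alpha_i/(2(1-x_i+\alpha_i))$. If $i$ is selected, put $X_i=x_i-1$. Choose
the other $X_k$ independently, with means $\alpha_k$. Then
$\Ex X_i=\alpha_i/2$, and for $i\ne k$ we have
$\Ex X_iX_k=\alpha_i\alpha_k-\frac12\alpha_i\alpha_k
-\frac12\alpha_i\alpha_k=0$. Conclude with
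$X_i^2=(2x_i-1)X_i+x_i(1-x_i)$.
\end{proof}

The lemma applies to any class in $\R^c/\Z^c$: after negating some $f_i$,
the class has a representative with $x_i=\|x_i\|$. We call the coefficient
of $N(f_i)$ the \emph{cost} of the $i$th coordinate, and say that this
coordinate is \emph{flipped} when $X_i=x_i-1$. We use three choices of
the $\alpha_i$.

\begin{itemize}
\item[(R)] \emph{Rounding}: $\alpha_i=0$. Then $X_i$ has mean zero, is
independent of the other coordinates, and costs $x_i(1-x_i)$.
\item[(W)] Take $\alpha_i=x_i$ on a set $S$ with $\sum_Sx_i\le2$, and round
elsewhere. A coordinate in $S$ costs $x_i/2$ and is flipped with
probability $x_i/2$. At most one coordinate in $S$ is flipped.
\item[(U$_r$)] Take $\alpha_i=\min\big(x_i,\frac{2(1-x_i)}{r-2}\big)$ on at
most $r$ coordinates, and round elsewhere. The former coordinates cost
$\psi_r(x_i)$, where
$$\psi_r(x)=\frac x2+\frac{(rx-2)_+(\frac12-x)}{r-2}.$$
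\end{itemize}

\subsection{Means on finite subgroups}

\begin{lemma}\label{lemmeans}
Let $o\ge2$ and $x\in\R$, and let $\xi=\|x+k/o\|$, with $k$ uniform
modulo~$o$. Then $\Ex\,\xi(1-\xi)\le\frac3{16}$ and
$\Ex\,\psi_9(\xi)\le\frac5{36}$. If $o$ is even, then $\Ex\,\xi=\frac14$
and $\Ex\,\psi_6(\xi)\le\frac{25}{192}$.
\end{lemma}

\begin{proof}
Let $B$ be the function of period $1$ equal to $t^2-t+\frac16$ on $[0,1]$.
Its values lie in $[-\frac1{12},\frac16]$, and
$\Ex\,\xi(1-\xi)=\frac16-B(ox)/o^2\le\frac3{16}$. For even $o$ the values
of $\xi$ come in pairs with sum $\frac12$. The difference
$\psi_6(\xi)-\xi/2$ is at most $\frac1{96}$ and vanishes on one member of
each pair. This proves the last two assertions.

For $\psi_9$ we may assume that $o$ is prime and $0\le x\le1/(2o)$. For
$o=2,3,5$, the number $o\,\Ex\,\psi_9(\xi)$ equals respectively
\begin{align*}
&\tfrac14+\tfrac17\big[(9x-2)_+(\tfrac12-x)+(\tfrac52-9x)x\big],\\
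&\tfrac13+\tfrac x2+\tfrac17\big[(1-9x)_+(\tfrac16+x)
 +(1+9x)(\tfrac16-x)\big],\\
&\tfrac35+\tfrac x2+\tfrac17\big[(9x-\tfrac15)_+(\tfrac3{10}-x)
 +\tfrac8{25}-18x^2\big].
\end{align*}
The maxima are $\frac{277}{1008}$, $\frac5{12}$, $\frac{69}{100}$, attained
at $x=\frac5{36}$, $\frac16$, $\frac1{10}$. They do not exceed $5o/36$.
For $o\ge7$ put $f(t)=\psi_9(\|t\|)$. Comparing Fourier series gives
$$\Ex\,\psi_9(\xi)=\int_0^1f(t)\,dt
-\frac1{2o^2}\int_{\R/\Z}B\big(o(t-x)\big)\,df'(t).$$
The measure $df'$ has total mass $0$. Its positive part consists of a mass
$1$ at $0$ and masses $\frac5{14}$ at $\pm\frac29$. Since $B$ has
oscillation $\frac14$, we get
$\Ex\,\psi_9(\xi)\le\frac18+\frac37(\frac5{18})^3+\frac3{14\cdot49}
<0.1386<\frac5{36}$.
\end{proof}

\subsection{Frames and codes}
A \emph{frame} is a system of independent vectors $e_1,\dots,e_n\in\Lb$
with $N(e_i)=m_i$. We fix a frame which generates a sublattice $\Lb'$
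\emph{of least possible index}, and write $v=\sum x_i(v)e_i$. The
definition of the successive minima implies that, for $v\in\Lb$,
\begin{equation}\label{eqmin}
x_i(v)\ne0\quad\Longrightarrow\quad N(v)\ge m_i.
\end{equation}
In particular $2|e_i\cdot e_k|\le\min(m_i,m_k)$ for $i\ne k$. Moreover any
subset of the frame is a frame for the section of $\Lb$ that it spans.

We view $G=\Lb/\Lb'$ as a subgroup of $(\R/\Z)^n$, call its elements
\emph{words}, and put $|g|=\sum\|g_i\|$. When $2G=0$ we identify $G$ with a
binary code.

\begin{lemma}\label{lemlee}
Every non-zero word has $|g|>2$. In particular, words of order $2$ and $3$
have at least $5$ and $7$ non-zero coordinates respectively.
\end{lemma}

\begin{proof}
Let $m$ be the largest $m_i$ on the support of $g$. If $|g|\le2$, then (W)
gives a random lift of $g$ of mean norm $\frac12\sum\|g_i\|m_i\le m$.
By \eqref{eqmin} all these lifts have norm $m$, we have $|g|=2$, and
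$m_i=m$ on the support. Such a lift $v$ has a coordinate with
$0<|x_k(v)|\le\frac12$. Replacing $e_k$ by $v$ gives a frame of smaller
index.
\end{proof}

The only classification we need is the following result of Watson,
Ryshkov, Zahareva and Martinet; see \cite{M1} or
\cite[Theorem~1.1]{KMS}.

\begin{prop}\label{propclass}
If the quotient of a lattice by the sublattice generated by a frame is
cyclic, its order is at most $3$ in dimensions $\le6$, at most $4$ in
dimension $7$, and at most $6$ in dimension $8$.
\end{prop}

\section{Chains of sections}\label{secblocks}

\subsection{A recursive bound}
We define subgroups $G=G_s\supset\dots\supset G_0=0$, from the top down.
Given $G_l\ne0$, let $A_l$ be its support. Choose a \emph{pivot}
$j_l\in A_l$ for which $\mu_l=m_{j_l}$ is largest, and let $G_{l-1}$ be the
group of words of $G_l$ which vanish at $j_l$. Put $A_0=\emptyset$ and
$$I_l=A_l\smallsetminus A_{l-1},\quad c_l=|I_l|,\quad a_l=|A_l|,\quad
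d_l=[G_l:G_{l-1}].$$
We call $I_l$ a \emph{block}. The group $G_l/G_{l-1}$ is cyclic, and every
coordinate in $I_l$ is a non-zero homomorphism on it. Let $E_l$ be the span
of the $e_i$ with $i\in A_l$, and let $\Lb_l=\Lb\cap E_l$ and
$Q_l=Q_b(\Lb_l)$. The image of $\Lb_l$ in $G$ is $G_l$. We have $Q_0=1$ and
$Q_b(\Lb)\le Q_s$.

A vector $b\in\Lb_l$ is \emph{admissible at level $l$} if
$x_{j_l}(b)=\pm1/d_l$. Such a vector, together with the $e_i$ for
$i\in I_l\smallsetminus\{j_l\}$, completes any basis of $\Lb_{l-1}$ to a
basis of $\Lb_l$.

Put $u(c)=5c/9$ for $c\le9$ and $u(c)=5+\frac34(c-9)$ for $c\ge9$. Define
$$h_l=\begin{cases}c_l&\text{if }d_l=2,\\
4/9&\text{if }d_l\ge3,\ c_l=1,\\
4/3&\text{if }d_l\ge3,\ c_l=2,\\
c_l-3/4&\text{if }d_l\ge3,\ c_l\ge3,\end{cases}$$
$$\kappa_l=\begin{cases}1/d_l^2&\text{if }c_l=1,\\
c_l/2&\text{if }2\le c_l\le8\text{ and }d_l\in\{2,4\},\\
u(c_l)&\text{otherwise,}\end{cases}$$
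and $U_l=\kappa_1+\dots+\kappa_l$.

\begin{prop}\label{propstep}
The squared covering radius of $\Lb_l$ is at most $U_l\mu_l/4$. At level
$l$ there is an admissible vector of norm at most $(U_{l-1}+h_l)\mu_l/4$.
Consequently
\begin{equation}\label{eqstep}
Q_l\le Q_{l-1}\,\frac{U_{l-1}+h_l}4\qquad\text{and}\qquad U_{l-1}+h_l\ge4.
\end{equation}
\end{prop}

\begin{proof}
Let $\pi$ be the projection of $E_l$ orthogonally to $E_{l-1}$. The vectors
$\pi e_i$, $i\in I_l$, are independent and have norm at most $\mu_l$.

We first show that $\pi\Lb_l$ has squared covering radius at most
$\kappa_l\mu_l/4$. This is clear if $c_l=1$. Otherwise translate a given
point $\sum x_i\,\pi e_i$ by a uniformly chosen word of $G_l$, and apply
Lemma~\ref{lemmeans} to each coordinate. If $d_l\in\{2,4\}$ and $c_l\le8$,
some translate has $\sum\|x_i\|\le c_l/4\le2$, and (W) gives a total cost
at most $c_l/8$. In general, (U$_9$) on $\min(c_l,9)$ coordinates gives a
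mean total cost at most $u(c_l)/4$.

Next take a word of $G_l$ whose pivot coordinate is $1/d_l$. Keep this
coordinate and round the others. Each of them costs at most $\frac14$, and
at most $\frac29$ if $d_l=3$. Hence some admissible $b$ has
$N(\pi b)\le h_l\mu_l/4$.

Reducing successively modulo the projections of
$\Lb_{l-1},\dots,\Lb_1$ proves the first two assertions. The last
inequality follows from \eqref{eqmin}.
\end{proof}

For a single block with $(c_1,d_1)=(5,2)$, this covering bound appears, in
a sharper weighted form, in recent work of Zhong and Luo on $H_b$ in
dimension $6$ \cite[Lemma~7]{ZL}.

\subsection{An exchange lemma}
When the first block is large, it is better to use two vectors of a higher
level and none of level $1$. Put $V=\frac{25}8$ if $(c_1,d_1)=(6,2)$, and
$V=u(c_1)$ otherwise. Put $\theta=1$ if $d_1$ is even, and
$\theta=\frac98$ if $d_1$ is odd.

\begin{lemma}\label{lemexch}
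Let $l\ge2$, and let $b_k$ be admissible at level $k$ for $2\le k\le l$.
If the projection of $b_l$ orthogonally to $E_1$ has norm at most
$h\mu_l/4$, then
$$Q_l\le\theta\,\frac{(V+h)^2}{16}\prod_{1<k<l}\frac{N(b_k)}{\mu_k}.$$
In particular $Q_2\le\theta(V+h_2)^2/16$.
\end{lemma}

\begin{proof}
Scale so that $\mu_l=1$, and put $y=\mu_1\le1$. Translate the
$E_1$-component of $b_l$ by a uniform word of $G_1$ and apply (U$_9$), or
(U$_6$) if $(c_1,d_1)=(6,2)$. We obtain a random vector of $b_l+\Lb_1$ of
mean norm at most $\nu=(Vy+h)/4$.

If $Vy\le h$, use at level $l$ a vector of norm $\le\nu\le h/2$, and at
level $1$ a vector of norm $\le c_1y/4$. These two levels contribute at
most $c_1h/8\le Vh/4\le(V+h)^2/16$.

Assume that $Vy>h$. Let $X$ be the $j_1$-coordinate of the $E_1$-component
of our random vector. Its fractional part $t$ is uniform on $d_1$ equally
spaced values. Given $t$, we have $X\in\{t,t-1\}$, and the probability of
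$t-1$ is a non-decreasing function of $t$. Comparing this probability with
a uniform threshold, we see that the law of $X$ is a mixture of uniform
laws on progressions with $d_1$ terms and step $1/d_1$.

Cut each progression into consecutive pairs, with one triple if $d_1$ is
odd. To each value of $X$ attach a shortest vector of $b_l+\Lb_1$ with this
value. On some pair or triple, the mean of the norms of these vectors is at
most $\nu$. For a triple of norms,
$\min(N_1,N_3)\,N_2\le(N_1+N_2+N_3)^2/8$. So there are
$v,v'\in b_l+\Lb_1$ such that $v-v'$ is admissible at level $1$ and
$N(v)N(v')\le\theta\nu^2$. They can serve for the levels $1$ and $l$, and
contribute at most $\theta(Vy+h)^2/(16y)$. This is an increasing function
of $y$ on $[h/V,1]$.
\end{proof}

\section{Dimensions 9 and 10}\label{sec910}

Let $n\le10$. We shall prove that
\begin{equation}\label{eqgoal}
Q_s<\tfrac{21}8,\quad\text{and}\quad Q_s<\tfrac94\ \text{ if }a_s\le9,
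\end{equation}
unless $G$, restricted to its support, is $C_9$, $C_{10}$ or the repetition
code of length $9$.

\subsection{First reductions}\label{subred}
Say that level $l$ is \emph{bounded by} a triple $(a,Q,U)$ if $a_l=a$,
$Q_l\le Q$ and $U_l\le U$. Starting from $U$, let $F$ be the largest
product of factors \eqref{eqstep} given by further blocks of total size
$10-a$. Comparing the compositions of $1$, $2$ and $3$, we find
$$F=\frac{U+1}4\ \ (a=9),\qquad
F=\frac{(U+1)(U+\frac54)}{16}\ \ (a=8,\ U\ge4),$$
and $F=\frac{121}{64}$ for $a=7$, $U=\frac72$. This gives
Table~\ref{tab10}. In all tables, decimal values are rounded up.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$a$&7&8&8&8&9&9&9&10\\\hline
$Q$&$\frac{21}{16}$&$\frac{25}{16}$&1.485&$\frac{12}{11}$&
$\frac{15}8$&1.81&1.69&2.55\\\hline
$U$&$\frac72$&4&$\frac{25}6$&$\frac{40}9$&$\frac92$&$\frac{85}{18}$&5&
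any\\\hline
$QF$&2.49&2.57&2.60&2.12&2.58&2.59&2.54&2.55\\\hline
\end{tabular}
\medskip
\caption{Triples for dimensions up to 10}\label{tab10}
\end{table}

\emph{If some level is bounded by a triple of Table~\ref{tab10}, then
\eqref{eqgoal} holds.} Indeed $QF<\frac{21}8$. If $a_s\le9$, formally add
blocks with $(c,d)=(1,2)$ up to total size $10$. Their factors exceed $1$,
and the last one is at least $(\frac72+\frac29+1)/4>\frac76$. Hence
$Q_s<\frac67\cdot\frac{21}8=\frac94$.

The case $s=0$ is trivial. If $s=1$, then $Q_1\le h_1/4$, which proves
\eqref{eqgoal} unless $(c_1,d_1)=(9,2)$. If $s=2$ and $c_1=9$,
Lemma~\ref{lemexch} gives $Q_2\le\frac98\cdot\frac{36}{16}<2.55$. So we
assume that $s\ge2$ and $c_1\le8$.

\subsection{First index at least 3}\label{subodd}
Let $d_1\ge3$. By Lemma~\ref{lemlee} and Proposition~\ref{propclass}, the
pair $(c_1,d_1)$ is one of those below. We claim the following bounds.
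$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}\hline
(c_1,d_1)&(7,3)&(7,4)&(8,3)&(8,4)&(8,5)&(8,6)\\\hline
Q_1\le&\frac{11}9&\frac{21}{16}&\frac{13}9&\frac{25}{16}&\frac{13}9&
\frac{12}{11}\\\hline
U_1&\frac{35}9&\frac72&\frac{40}9&4&\frac{40}9&\frac{40}9\\\hline
\end{array}$$
Let $g$ be the generator of $G_1$ with pivot coordinate $1/d_1$. Let $j'$
be an index in $I_1\smallsetminus\{j_1\}$ for which $m'=m_{j'}$ is largest.

\smallskip\noindent$\bullet$ $d_1=3$. Apply (W) to six coordinates,
including $j_1$ and $j'$. The total cost is $\nu=1+\frac29(c_1-6)$. The
resulting lift $v$ can replace $e_{j_1}$ to give a basis of $\Lb_1$, unless
$j_1$ is flipped. That happens with probability $\frac16$, and then $v$ can
replace $e_{j'}$. Thus
$$Q_1\,\frac{5\mu_1+m'}6\le\Ex\,N(v)\le\frac{\mu_1}6+\Big(\nu-\frac16\Big)m'
\le\nu\,\frac{5\mu_1+m'}6.$$

\noindent$\bullet$ $d_1=4$. By Lemma~\ref{lemlee} applied to $2g$, at least
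five coordinates of $g$ are $\pm\frac14$. Keeping the pivot and rounding
the others gives $16Q_1\le1+4\cdot3+4(c_1-5)$.

\smallskip\noindent$\bullet$ $d_1=5$. Since $|2g|>2$, at least three
coordinates are $\pm\frac15$. Apply (W) to three of them, including the
pivot, and to three more coordinates. The total cost is at most
$\frac9{10}+\frac{12}{25}=\frac{69}{50}$. The pivot is flipped with
probability $\frac1{10}$, and all lifts have norm $\ge\mu_1$. Hence
$\frac9{10}Q_1+\frac1{10}\le\frac{69}{50}$, and
$Q_1\le\frac{64}{45}<\frac{13}9$.

\smallskip\noindent$\bullet$ $d_1=6$. By Lemma~\ref{lemlee} applied to $3g$
and $2g$, at most three coordinates are $\pm\frac13$ and at most one is
$\frac12$. Apply (W) to the coordinates different from $\frac12$. The total
cost is $|g|/2\le\frac{13}{12}$. As before,
$\frac{11}{12}Q_1+\frac1{12}\le\frac{13}{12}$.

\smallskip
This proves the claim. For even $d_1$, level $1$ is bounded by a triple of
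Table~\ref{tab10}. For $d_1=p\in\{3,5\}$ we go one level further and show
that
\begin{equation}\label{eqodd}
Q_2\le Q_1\,\frac{c_1/2+c_2}4.
\end{equation}
If $d_2\ge3$ this follows from \eqref{eqstep}, since $h_2\le c_2-\frac59$.
If $d_2=2$, let $w$ be the word of order $2$ in $G_2$, and let $k$ be the
number of its non-zero coordinates in $I_1$. Then $\sum_{I_1}\|w_i\|=k/2$.
On the other words of $w+G_1$, the mean of this sum is
$c_1/4+(c_1-2k)/(4p)$. So the sum is at most $c_1/4\le2$ for some word of
$w+G_1$, and (W) with $S=I_1$ proves \eqref{eqodd}.

For $(c_1,c_2)=(7,1)$, $(7,2)$, $(8,1)$, level $2$ is therefore bounded by
$(8,\frac{11}8,\frac{25}6)$, $(9,1.69,5)$, $(9,1.81,\frac{85}{18})$
respectively. If $a_2=10$, then $Q_2\le\frac{13}6$. Thus \eqref{eqgoal}
holds whenever $d_1\ge3$.

\subsection{First index 2}\label{subeven}
Let $d_1=2$, so that $5\le c_1\le8$ and $U_1=c_1/2$. There are three
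possibilities for $G_2$.

\smallskip\noindent(a) \emph{$d_2\ge3$.} The pairs $(c_1,c_2)$ allowed by
$U_1+h_2\ge4$ are listed below. We bound $Q_2$ by \eqref{eqstep} when
$c_1=5$ or $(c_1,c_2)=(6,4)$, and by Lemma~\ref{lemexch} otherwise.
$$\begin{array}{|c|c|c|c|c|c|}\hline
(c_1,c_2)&(5,3)&(6,2)&(5,4)&(6,3)&(7,2)\\
Q_2\le&1.485&1.243&1.797&1.806&1.705\\\hline
(c_1,c_2)&(8,1)&(5,5)&(6,4)&(7,3)&(8,2)\\
Q_2\le&1.494&2.110&2.344&2.356&2.087\\\hline
\end{array}$$
For $a_2=8,9,10$ we have $U_2\le\frac{25}6,\frac{85}{18},\frac{95}{18}$.
So Table~\ref{tab10} applies.

\smallskip\noindent(b) \emph{$G_2$ is cyclic of order $4$.} A generator
equals $\pm\frac14$ on $I_1$ and $\frac12$ on $I_2$. Let $v$ be its random
lift given by (W) with $S=I_1$. Define $j',m'$ as in \S\ref{subodd}, and
put $m=(7\mu_1+m')/8$. Then $\Ex\,N(v)\le c_1m/8+c_2\mu_2/4$.

The vector $v$ is admissible at level $2$, so
$Q_2\le\frac{c_1}4\Ex\,N(v)/\mu_2$. We also obtain a basis of $\Lb_2$ from
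its frame by putting $v$ in place of $e_{j_1}$, or in place of $e_{j'}$
when $j_1$ is flipped. So $Q_2\,m\le\Ex\,N(v)$. With $y=m/\mu_2$,
$$Q_2\le\Big(\frac{c_1y}8+\frac{c_2}4\Big)\min\Big(\frac{c_1}4,\frac1y\Big)
\le\frac{c_1(c_2+2)}{16}.$$
By \eqref{eqstep} we have $a_2\ge7$. For $a_2=7,8,9,10$ we get
$16Q_2\le20,25,30,36$. As $U_2\le a_2/2$, Table~\ref{tab10} applies.

\smallskip\noindent(c) \emph{$G_2$ is a binary code.} Its two words outside
$G_1$ divide $I_1$ into parts of sizes $p\le q$. With $r=c_2$, its non-zero
weights are $p+q$, $p+r$, $q+r$. Scale so that $\mu_2=1$, and put
$y=\mu_1$. Rounding gives lifts of the three words with coordinates
$0,\pm\frac12$ and norms at most $(p+q)y/4$, $(py+r)/4$, $(qy+r)/4$. Any
two of them have determinant $\pm\frac14$ on the two pivots, and so can
replace $e_{j_1}$ and $e_{j_2}$. Therefore
\begin{equation}\label{eqbin}
16\,Q_2\le(py+r)\min\big(p+q,\ q+r/y\big).
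\end{equation}
The right side is a non-decreasing function of $y$, and is strictly
increasing if $p>0$: consider $py\le r$ and $py\ge r$ separately. Its value
at $y=1$ is the product of the two smallest weights.

The weights are at least $5$ and their sum is $2a_2$, so $a_2\ge8$. The
product is $25$ if $a_2=8$. If $a_2=9$ it is $36$ for $C_9$ and at most
$30$ otherwise. If $a_2=10$ it is $42$ for $C_{10}$ and at most $36$
otherwise. So Table~\ref{tab10} applies unless $G_2$ is $C_9$ or $C_{10}$.

\subsection{Extensions of $C_9$}\label{subC9}
To finish the proof of \eqref{eqgoal}, let $G_2=C_9$ and $s=3$. Then
$(c_1,c_2,c_3)=(6,3,1)$, and at the levels $l=1,2$ there are admissible
vectors of norm at most $\frac32\mu_l$.

If $d_3\ge3$, the proof of Proposition~\ref{propstep} shows that
Lemma~\ref{lemexch} applies with $l=3$ and $h=\kappa_2+h_3<2$. Now let
$d_3=2$ and $g\in G_3\smallsetminus G_2$. If $2g$ vanishes on $I_2$, we can
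add a word of $G_2$ to $g$ so as to leave at most one non-zero coordinate
in $I_2$. By rounding, the lemma applies with $h=2$. In both cases
$$Q_3\le\tfrac32\cdot\tfrac1{16}\big(\tfrac{25}8+2\big)^2<2.47.$$

Otherwise $g$ equals $\pm\frac14$ on $I_2$. Take a lift $b$ with these
coordinates on $I_2$ and with $x_{j_3}(b)=\pm\frac12$. A signed sum of the
three $e_i$, $i\in I_2$, has norm at most $6\mu_2$. Choosing the better
sign at $j_3$ and reducing modulo $\Lb_1$, we get
$N(b)\le\frac34\mu_1+\frac6{16}\mu_2+\frac14\mu_3$. Since
$\mu_3\le N(b)$, it follows that $N(b)\le\frac32\mu_2$. One of the vectors
$2b\pm e_{j_3}$ is admissible at level $2$. Hence $b$ and $e_{j_3}$ can
serve for the levels $2$ and $3$, and
$Q_3\le\frac32N(b)/\mu_2\le\frac94$.

\subsection{Proof of Theorem~\ref{th910}}
For the three exceptional codes, \eqref{eqstep} and \eqref{eqbin} give the
bounds of the theorem. Suppose that equality holds, and scale so that
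$m_n=1$. For $C_9$ and $C_{10}$ we must have $y=1$ in \eqref{eqbin}, and
each non-zero word belongs to a pair whose product of weights is minimal.
Hence, for all three codes, every lift $\frac12\sum\pm e_i$ of a non-zero
word $w$ has norm at least $\wt(w)/4$.

The mean of these norms over the signs is $\frac14\sum m_i\le\wt(w)/4$. So
they are all equal, and the $e_i$ in the support of $w$ are orthonormal.
Any two coordinates lie in the support of a common word, so the whole frame
is orthonormal and $\Lb$ is the lift of the code. Conversely these lifts
give equality, by \eqref{eqlift}. \qed

\section{Well-rounded lattices of dimensions 11 and 12}\label{sec1112}

We now prove Theorem~\ref{th1112}. The lower bounds follow from
\eqref{eqlift}. Let $n\in\{11,12\}$ and $m_1=\dots=m_n=1$. We may assume
that $a_s=n$, since otherwise the bound for a smaller dimension applies to
$\Lb_s$.

Any index in $A_l$ can now be the pivot. As long as $2G_l\ne0$, we choose
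one for which $d_l\ge3$. Thus, for some $k\ge0$, the group $G_k$ is a
binary code and $d_l\ge3$ for all $l>k$. A block of size $c$ above level
$k$ has $(h,\kappa)$ at most $(\frac49,\frac19)$,
$(\frac43,\frac{10}9)$ or $(c-\frac34,\frac{5c}9)$, according as $c=1$,
$c=2$ or $c\ge3$.

Table~\ref{tab12} lists triples, the largest bound for $Q_s$ which
\eqref{eqstep} produces from each of them with such blocks, and the block
sizes which give this bound. It suffices to bound some level $l\ge k$ by
one of these triples.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|ll|ll|}\hline
$a$&$Q$&$U$&\multicolumn{2}{c|}{$n=11$}&\multicolumn{2}{c|}{$n=12$}\\\hline
7&$21/16$&$35/9$&3.24&$(2,1,1)$&4.62&$(3,1,1)$\\
8&$25/16$&$25/6$&3.08&$(2,1)$&4.49&$(2,1,1)$\\
8&$13/9$&$40/9$&3.13&$(2,1)$&4.79&$(2,1,1)$\\
9&$15/8$&$85/18$&3.20&$(1,1)$&4.46&$(2,1)$\\
10&2.356&$95/18$&3.371&$(1)$&4.92&$(1,1)$\\
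10&2.47&$83/18$&3.13&$(1)$&4.04&$(1,1)$\\
11&$27/8$&$11/2$&3.375&&5.02&$(1)$\\
11&$105/32$&$101/18$&3.29&&4.97&$(1)$\\
11&2.96&$55/9$&2.96&&4.86&$(1)$\\\hline
\end{tabular}
\medskip
\caption{Triples for dimensions 11 and 12}\label{tab12}
\end{table}

\subsection{The case $k\le1$}
If $s=1$, then $Q_s\le n/4$. If $a_2=12$, then
$Q_2\le c_1(U_1+h_2)/16<4.78$. If $d_1\ge3$ and $c_1\le8$, use the bounds
for level $1$ in \S\ref{subodd}. If $d_1=2$, $c_1\le8$ and $a_2\le10$, use
\S\ref{subeven}(a). For $(c_1,c_2)=(9,1)$, Lemma~\ref{lemexch} bounds level
$2$ by $(10,2.09,\frac{46}9)$.

In the remaining cases $a_2=11$ and $U_2\le\frac{55}9$. If $c_1\le7$, then
$d_1=2$, and \eqref{eqstep} gives $Q_2\le\frac{189}{64}<2.96$. If
$c_1=8,9,10$, Lemma~\ref{lemexch} gives $Q_2<2.83$.

\subsection{The case $k\ge2$}
We choose the chain inside $G_k$ as in the proof of the Griesmer bound
\cite{MS}: the group $G_l$ is generated by $G_{l-1}$ and a word $w_l$ of
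least non-zero weight outside $A_{l-1}$. Then $G_l$ consists of all the
words supported in $A_l$, and any index of $I_l$ is a pivot.

Adding earlier words to $w_l$, we can make its weight on each $I_i$, $i<l$,
at most $\lfloor c_i/2\rfloor$. By minimality $c_l\ge c_{l-1}/2$, and by
rounding
$$Q_k\le\prod_{l\le k}\frac14\Big(c_l+\sum_{i<l}
\Big\lfloor\frac{c_i}2\Big\rfloor\Big).$$
We have $c_1\ge5$, and these $k$ blocks have size at most $8$, so
$U_k\le a_k/2$. For $k\ge3$ the possible sequences of sizes are the
following.
\begin{itemize}
\item $a_k=10$: $(5,3,2)$, with $Q_k\le\frac{125}{64}$.
\item $a_k=11$: $(5,3,3)$, $(5,4,2)$, $(6,3,2)$, $(5,3,2,1)$, with
$Q_k\le\frac{27}8$.
\item $a_k=12$: $(5,3,4)$, $(5,4,3)$, $(6,3,3)$, $(6,4,2)$, $(5,3,2,2)$,
$(5,4,2,1)$, $(6,3,2,1)$, $(5,3,2,1,1)$, with $Q_k\le\frac{81}{16}$.
\end{itemize}
For $k=2$ we use \eqref{eqbin}, which also gives $Q_2\le\frac{49}{16}$ if
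$a_2=11$ and $Q_2\le4$ if $a_2=12$. This settles everything except $k=2$
with $G_2=C_9$ or $C_{10}$.

For $C_9$, level $3$ is bounded by $(10,2.47,\frac{83}{18})$ if $c_3=1$, by
\S\ref{subC9}, and by $(11,\frac{105}{32},\frac{101}{18})$ if $c_3=2$. For
$C_{10}$ and $c_3=1$, start the chain with a word of weight $7$ instead,
and let $b_2$ be a shortest lift of the word of weight $6$.
Lemma~\ref{lemexch} with $h=\frac32+\frac49$ gives
$Q_3\le\frac32(\frac{35}6)^2/16<3.2$, and $U_3\le\frac{46}9$. Finally, if
$a_3=12$, then \eqref{eqstep} gives $Q_3<4.2$ for both codes. This proves
Theorem~\ref{th1112}. \qed

\begin{remark}\label{remwr}
Martinet conjectures that $q_n$ is always attained on a well-rounded
lattice \cite[\S6.3]{M2}. This cannot be proved one code at a time. Take
orthogonal vectors $e_1,\dots,e_9$ of norm $1$ and $e_{10},e_{11}$ of norm
$\frac32$, and adjoin
$\frac12(e_{3i-2}+e_{3i-1}+e_{3i}+e_{10}+e_{11})$ for $i=1,2,3$. The only
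non-zero vectors of norm less than $\frac32$ are $\pm e_1,\dots,\pm e_9$,
and they have rank $7$ in $\Lb/2\Lb$. So $Q_b(\Lb)\ge\frac94$, whereas
well-rounded lattices with the same code have $Q_b\le(\frac54)^3$. In
particular \cite[Proposition~3.5(1)]{M2} needs a further hypothesis for
codes of dimension $3$ or more.
\end{remark}

\section{Large dimensions}\label{seclarge}

We prove Theorem~\ref{thlarge}. Put $z_0=1$ and $z_k=\exp(z_{k-1})$. Then
$L=\log^*n$ is the least integer such that $z_L\ge n$.

\subsection{The upper bound}
If $L\le2$, the bound $q_n^{1/n}\le(n+3)/4$ from \cite{LLS} suffices. So
let $J=L-3\ge0$.

Define $y_0=1$ and $y_k=4^k\exp(y_{k-1})$. For $k\ge1$ we have
$y_k\le z_{k+1}-(k+2)\log4$. Indeed this holds for $k=1$, and it implies
$y_{k+1}\le z_{k+2}/4$, which gives the next case. In particular
$y_{J+1}\le z_{L-1}<n$. For $-1\le l\le J$ put
$$\xi_l=y_{J-l},\qquad \tau_l=\frac n{4^l\xi_l}.$$
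Then
\begin{equation}\label{eqtau}
\tau_{l-1}=\tau_J\exp(-\xi_l)\quad(0\le l\le J),\qquad
1<\tau_{-1}<\tau_0<\dots<\tau_J.
\end{equation}

We construct a basis by enlarging a primitive system $P$, initially empty.
For each index $i$ we keep a vector $v_i\in\Lb$, initially the vector $e_i$
of a frame. The $v_i$ always remain independent. Visit the pairs $(i,l)$,
where $1\le i\le n$ and $0\le l\le J$, \emph{in increasing order of
$m_i\tau_l$}, breaking ties arbitrarily. At the visit of $(i,l)$, do
nothing if $v_i$ is already in $P$. Otherwise let $\pi$ be the projection
orthogonally to $P$, and proceed as follows.
\begin{itemize}
\item If $P\cup\{v_i\}$ is primitive, append $v_i$ to $P$.
\item If not, we have $\pi v_i=d\,\pi v$, with $d\ge2$ and $P\cup\{v\}$
primitive. Choose $v$ so that its Gram--Schmidt coefficients along $P$ lie
in $[-\frac12,\frac12]$, and replace $v_i$ by $v$. Append it to $P$ only if
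$l=J$.
\end{itemize}
The division in the second case is the classical step used by van der
Waerden; see \cite[\S2]{R}. Here the new vector is kept waiting when $l<J$,
and may be divided again.

At the end $P$ is a basis $(b_i)$ of $\Lb$. Let $(i,l_i)$ be the visit at
which $b_i$ is appended, and put $\bar\xi=\frac1n\sum_i\xi_{l_i}$. Each
replacement divides the norm of the projection of $v_i$ by at least $4$,
and enlarging $P$ does not increase this norm. So the Gram--Schmidt vector
of $b_k$ has norm at most $4^{-l_k}m_k=m_k\tau_{l_k}\xi_{l_k}/n$.

At the visit of $(i,l)$, every $b_k$ already in $P$ has
$m_k\tau_{l_k}\le m_i\tau_l$. Therefore a vector $v$ created at this visit
satisfies
$$N(v)\le m_i+\tfrac14m_i\tau_l\bar\xi\le m_i\tau_l\exp(\bar\xi).$$
The same bound holds for $v=e_i$ with $l=-1$. Thus it holds for $b_i$,
either with $l=l_i-1$ or with $l=l_i=J$. By \eqref{eqtau} and $\xi_J=1$, in
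both cases
$$N(b_i)\le m_i\tau_J\exp(1+\bar\xi-\xi_{l_i}).$$
Multiplying over $i$ gives $Q_b(\Lb)\le(\ee\,\tau_J)^n$. Since
$\tau_J=64\,n/4^L$, this is the required bound.

\subsection{The lower bound}
We may assume that $L\ge1$. Put $\delta_j=z_{L-j}^{-4}$ for $0\le j\le L$.
For each $j\ge1$ there is a binary linear code $D'_j$ of length $n$ and
codimension at most $2n\sqrt{\delta_j}$ whose non-zero words have weight
$>\delta_jn$. For $j=L$ take the zero code. For $j<L$ we have
$\delta_j\le\ee^{-4}$, and the Gilbert--Varshamov bound \cite{MS} gives a
codimension at most $n\delta_j\log_2(\ee/\delta_j)\le2n\sqrt{\delta_j}$.
The codimension $s_j$ of $D_j=D'_1\cap\dots\cap D'_j$ then satisfies
$$s_j\le2n\sum_{k\ge L-j}z_k^{-2}\le4n\,z_{L-j}^{-2}.$$

We apply Construction~D \cite{BS} to these nested codes. As
$\mathrm{GL}_n(\Z)$ maps onto $\mathrm{GL}_n(\F_2)$, there is a basis
$(u_i)$ of $\Z^n$ whose first $n-s_j$ vectors reduce to a basis of $D_j$,
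for every $j$. Let $\lambda_i$ be the number of $j\in\{1,\dots,L\}$ with
$i\le n-s_j$, and let $\Lb$ be the lattice with basis
$(2^{-\lambda_i}u_i)$. It contains $\Z^n$, so its successive minima are at
most $1$.

Define the \emph{depth} of a non-zero $v\in\Lb$ as the least $j\ge0$ such
that $2^jv\in\Z^n$. If $j\ge1$, then $2^jv$ is non-zero modulo $2$, and its
coefficient on $u_i$ is even whenever $\lambda_i<j$. So it reduces to a
non-zero word of $D_j$, and
$$N(v)\ge\delta_j\,T,\qquad\text{where }T=n/4^L.$$
This also holds for $j=0$, because $\delta_0T\le1$.

A vector of depth $j-1$ has even coefficients on the $n-s_j$ basis vectors
$2^{-\lambda_i}u_i$ with $\lambda_i\ge j$. A basis of $\Lb$ is independent
modulo $2\Lb$, so it contains at most $s_j$ vectors of depth $j-1$. Since
$\log(1/\delta_{j-1})=4z_{L-j}$, we obtain
\begin{align*}
\log Q_b(\Lb)&\ge n\log T-\sum_{j=1}^L4s_jz_{L-j}\\
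&\ge n\log T-16n\sum_{k\ge0}\frac1{z_k}\ \ge\ n\log T-23n.
\end{align*}
This completes the proof of Theorem~\ref{thlarge}. \qed

\begin{remark}
Martinet also defines an invariant $Q_g\le Q_b$, in which a basis is
replaced by a generating set, weighted by the largest product of the norms
of $n$ independent vectors in it. Our lower bounds use only independence
modulo $2\Lb$, and every generating set contains a basis of $\Lb/2\Lb$.
Hence Theorems~\ref{th910}, \ref{th1112} and~\ref{thlarge} also hold for
$Q_g$.
\end{remark}

\end{document}
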